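\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Id}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title[Hilbert manifolds without conjugate points]{On the Topology of Infinite Dimensional Riemannian Manifolds without Conjugate Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B20, 53C22}

\begin{document}

\begin{abstract}
By means of a local Riccati estimate and a conformal deformation of the Hilbert sphere, we prove the Cartan--Hadamard theorem for Hilbert manifolds without conjugate points, with no hypothesis on the curvature, and we determine which separable infinite dimensional Hilbert manifolds carry a complete metric of bounded curvature without conjugate points.
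\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\g)$ be a Riemannian Hilbert manifold. Manifolds are assumed to be smooth, connected and metrizable, and metrics to be strong, i.e., to induce the topology of each tangent space. We call $M$ \emph{complete} if it is complete as a metric space, and \emph{geodesically complete} if all its geodesics are defined on $\R$. A point $p\in M$ is a \emph{pole} if $\exp_p$ is defined on all of $T_pM$ and its differential is everywhere an isomorphism. A geodesically complete manifold has \emph{no conjugate points} if all its points are poles.

In finite dimension, the exponential map at a pole is a covering map (see \cite{Kobayashi}). The usual proof rests on the Hopf--Rinow theorem, which is false in infinite dimension. The exponential map of a complete Hilbert manifold has dense image \cite{EkelandHR} but need not be onto \cite{Atkin1}, and geodesic completeness does not imply completeness \cite{Atkin2}. McAlpin \cite{McAlpin} and Grossman \cite{Grossman} proved the covering property in 1965 for manifolds of nonpositive curvature, where $\exp_p$ does not decrease lengths. The later versions (see \cite{Lang,Neeb,BM}) retain a hypothesis of this kind, and to our knowledge it has remained open whether the absence of conjugate points suffices. In this article we answer this question, and we describe the topology of the manifolds in question. Our result is the following:

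\begin{teo}
Let $(M,\g)$ be a geodesically complete Riemannian Hilbert manifold. Then:
\begin{itemize}
\item[(a)] if $p\in M$ is a pole, then $\exp_p:T_pM\to M$ is a covering map, $M$ is aspherical and $\pi_1(M)$ has no element of order two;
\item[(b)] if $M$ has no conjugate points, then $M$ is complete, and each homotopy class of paths with fixed endpoints contains exactly one geodesic, which has minimal length in its class;
\item[(c)] if $M$ has no conjugate points and its sectional curvature is bounded from below, then $\pi_1(M)$ is torsion free.
\end{itemize}
Conversely, every separable infinite dimensional Hilbert manifold that is aspherical and has torsion free fundamental group admits a complete, locally conformally flat metric with bounded sectional curvature and without conjugate points.
\end{teo}

Thus a separable infinite dimensional Hilbert manifold carries a complete metric of bounded curvature without conjugate points if and only if it is aspherical and its fundamental group is torsion free. Every countable torsion free group occurs. If no curvature bound is imposed, the one case that the Theorem leaves undecided is that of aspherical manifolds whose fundamental group has torsion, all of odd order.

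The converse statement is in sharp contrast with two known situations. Fundamental groups of closed manifolds without conjugate points obey many of the restrictions that hold in nonpositive curvature \cite{CS,IK}, and a closed manifold without conjugate points that admits no nonpositively curved metric was announced only recently \cite{OpenAI}. As for nonpositive curvature, Izeki and Nayatani \cite{IN}, answering a question of Gromov, exhibited groups with no properly discontinuous isometric action on any Hadamard manifold, even of infinite dimension. We will see that \emph{every} countable group has such an action on one fixed complete simply connected Hilbert manifold without conjugate points.

Section~\ref{sec:Jacobi} collects the facts on Jacobi fields that we need. Statements (a), (b) and (c) are proven in Section~\ref{sec:global}. The main point there is that a lifted curve can be controlled through the \emph{final} velocities of the radial geodesics, for which local curvature bounds are enough. In Section~\ref{sec:function} we regularize the squared distance to the positive cone of $\ell^2$, and in Section~\ref{sec:metric} we use the resulting function to define a conformal metric without conjugate points on a neighborhood of the positive part of the unit sphere. In Section~\ref{sec:groups} we pass to quotients and obtain the converse statement. The last section compares our result with the case of nonpositive curvature.

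\section{Jacobi fields and the Riccati equation}
\label{sec:Jacobi}

We refer to \cite{Lang} for the local theory of Riemannian Hilbert manifolds. Recall that the Riemannian distance $d$ induces the topology of $M$, and that completeness implies geodesic completeness. The curvature tensor is continuous in norm, so the sectional curvature $K$ is bounded on some neighborhood of each point.

Let $\gamma:\R\to M$ be a unit speed geodesic. We identify all the spaces $\gamma'(t)^\perp$ by parallel transport. The normal Jacobi fields are then the solutions of $J''+R_tJ=0$, where $R_t$ is the self-adjoint operator with $\langle R_te,e\rangle=K\big(\gamma'(t),e\big)$ for unit vectors $e$. For $s\in\R$, let $A_s$ be the operator valued solution of:
\[A_s''(t)+R_tA_s(t)=0,\qquad A_s(s)=0,\qquad A_s'(s)=\Id.\]
For $t\ne s$, the differential of $\exp_{\gamma(s)}$ at $(t-s)\gamma'(s)$ sends $\gamma'(s)$ to $\gamma'(t)$ and equals $A_s(t)/(t-s)$ on $\gamma'(s)^\perp$. It is therefore an isomorphism if and only if $A_s(t)$ is. The Wronskian $(A_s')^*A_t-A_s^*A_t'$ is constant, and evaluating it at $s$ and at $t$ gives:
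\begin{equation}\label{eq:adjoint}
A_s(t)^*=-A_t(s).
\end{equation}

Assume now that $p=\gamma(0)$ is a pole. For $t>0$ we set $U(t)=A_0'(t)A_0(t)^{-1}$. This operator is self-adjoint, again by the constancy of the Wronskian, and it solves the Riccati equation $U'+U^2+R_t=0$. The following is a local form of an estimate of Green \cite{Green}.

\begin{lem}\label{thm:Green}
Let $0<\ell<r$ and $k>0$. If $R_t\ge-k^2\Id$ for $t\in[r-\ell,r+\ell]$, then $\Vert U(r)\Vert\le k\coth(k\ell)$.
\end{lem}
\begin{proof}
Fix a unit vector $e$ and set $u=\langle Ue,e\rangle$. On $[r-\ell,r+\ell]$ we have $u'=-\Vert Ue\Vert^2-\langle R_te,e\rangle\le k^2-u^2$. Hence the positive function $y(t)=\exp\int_r^{r+t}u$ satisfies $y''\le k^2y$ on $[-\ell,\ell]$, with $y(0)=1$ and $y'(0)=u(r)$. By variation of constants:
\[0<y(t)\le\cosh(kt)+\frac{u(r)}k\sinh(kt),\qquad\vert t\vert\le\ell.\]
Taking $t=\pm\ell$ we get $\vert u(r)\vert\le k\coth(k\ell)$. Since $U(r)$ is self-adjoint, this bounds its norm.
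\end{proof}

The operator $U$ enters our arguments in the following way. Let $v(s)$ be a smooth curve in $T_pM\setminus\{0\}$, and set:
\[r=\Vert v\Vert,\quad c=\exp_p\circ\,v,\quad\gamma_s(t)=\exp_p\big(tv(s)/r(s)\big),\quad N(s)=\gamma_s'\big(r(s)\big).\]
Then $J_s=\partial_s\gamma_s$ is a normal Jacobi field along $\gamma_s$ with $J_s(0)=0$. Writing $U_s$ for the Riccati operator of $\gamma_s$, we have $c'=r'N+J_s(r)$ and $\frac{\mathrm DN}{\dd s}=J_s'(r)=U_s(r)J_s(r)$. Therefore:
\begin{equation}\label{eq:radial}
r'=\langle N,c'\rangle,\qquad\Big\Vert\frac{\mathrm DN}{\dd s}\Big\Vert\le\Vert U_s(r)\Vert\,\Vert c'\Vert.
\end{equation}

We will also need a criterion for the absence of conjugate points. Injectivity of the operators $A_s(t)$ is not enough, because their ranges may fail to be closed (see \cite{Grossman}, and \cite{BEPT} for a full description of this phenomenon).

\begin{lem}\label{thm:Sturm}
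Let $\gamma:\R\to M$ be any unit speed geodesic, and let $\kappa:\R\to\R$ be a piecewise constant function with $R_t\le\kappa(t)\Id$ for all $t$. If the equation $w''+\kappa w=0$ has a positive solution on $\R$, of class $C^1$ and piecewise $C^2$, then $A_s(t)$ is an isomorphism whenever $s\ne t$.
\end{lem}
\begin{proof}
Fix $s$ and a unit vector $e$, and set $J=A_se$, $y=\Vert J\Vert$. On the maximal interval $\left]s,t_1\right[$ where $J\ne0$ we have:
\[yy''=\Vert J'\Vert^2-(y')^2-\langle R_tJ,J\rangle\ge-\kappa y^2.\]
Thus $y'w-yw'$ is nondecreasing, and it tends to $w(s)$ as $t\downarrow s$. Dividing by $w^2$ and integrating, we obtain:
\[\Vert A_s(t)e\Vert\ge w(s)\,w(t)\,\Big\vert\int_s^tw^{-2}\Big\vert.\]
In particular $t_1=+\infty$. By reversing time, the same inequality holds for $t<s$. So $A_s(t)$ is bounded from below for all $s\ne t$. By \eqref{eq:adjoint} its adjoint is also bounded from below, and hence it is invertible.
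\end{proof}

\section{The global structure of manifolds without conjugate points}
\label{sec:global}

Throughout this section, $M$ is a geodesically complete Riemannian Hilbert manifold. Each of the three subsections establishes one of the statements (a), (b), (c).

\subsection{The exponential map at a pole is a covering}

Statement (a) is a consequence of the following lifting property:

\begin{prop}\label{thm:lifting}
Let $p\in M$ be a pole and let $c:[0,1]\to M$ be a smooth curve. If $v:\left[0,1\right[\to T_pM$ is continuous and $\exp_p\big(v(s)\big)=c(s)$ for all $s<1$, then $v(s)$ converges in $T_pM$ as $s\to1$.
\end{prop}
\begin{proof}
The curve $v$ is smooth, because $\exp_p$ is a local diffeomorphism. By \eqref{eq:radial}, $r=\Vert v\Vert$ is Lipschitz, so it has a limit $r_1$ as $s\to1$. If $r_1=0$ we are done.

Otherwise, choose $k>0$ and $\ell\in\left]0,r_1\right[$ such that $K\ge-k^2$ on the ball of center $c(1)$ and radius $2\ell$. For $s$ near $1$ we have $r(s)>\ell$ and $d\big(c(s),c(1)\big)<\ell$, so that $\gamma_s(t)$ lies in this ball for $\vert t-r(s)\vert\le\ell$. Lemma~\ref{thm:Green} and \eqref{eq:radial} give, for all such $s$:
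\[\Big\Vert\frac{\mathrm DN}{\dd s}\Big\Vert\le k\coth(k\ell)\,\Vert c'(s)\Vert.\]
Hence $N$ is Lipschitz near $s=1$ in a parallel trivialization of $TM$ along $c$, and so it converges to a vector $N_1\in T_{c(1)}M$.

The geodesic flow $\Phi$ is defined and continuous on $\R\times TM$, and $v(s)=r(s)\,\Phi_{-r(s)}\big(N(s)\big)$. Therefore $v(s)$ converges to $r_1\Phi_{-r_1}(N_1)$, which belongs to the closed subset $T_pM$ of $TM$.
\end{proof}

\begin{proof}[Proof of statement (a)]
Endow $\widetilde M=T_pM$ with the pull-back of $\g$ by $\pi=\exp_p$. By Proposition~\ref{thm:lifting}, each smooth curve in $M$ can be lifted to $\widetilde M$ from any point over its origin. Hence $\pi$ is onto and $\widetilde M$ is geodesically complete.

Given $q\in M$, let $B\subset T_qM$ be an open ball around $0$ that is mapped diffeomorphically by $\exp_q$ onto an open set $V$. For $x\in\pi^{-1}(q)$, the map $\exp_x\circ\,(\dd\pi_x)^{-1}\circ(\exp_q\vert_B)^{-1}$ is a smooth section of $\pi$ over $V$, and so its image is open. These images are pairwise disjoint, by the uniqueness of the lifts of the radial geodesics of $V$. They cover $\pi^{-1}(V)$, as one sees by lifting those geodesics backwards. Thus $\pi$ is a covering map, and $M$ is aspherical because $\widetilde M$ is contractible.

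Let $\sigma$ be a deck transformation whose square is the identity. The geodesics of $\widetilde M$ issuing from $0$ are straight lines, so exactly one geodesic segment joins $0$ to $\sigma(0)$. The isometry $\sigma$ reverses this segment and hence fixes its midpoint. Being a deck transformation, $\sigma$ is the identity.
\end{proof}

In finite dimension, and also in nonpositive curvature, it suffices to assume that the geodesics through $p$ are complete. This is not so in general.

\begin{example}
Let $(S,\g_0)$ be the unit sphere of $\ell^2$. By Bessaga's theorem \cite{Bessaga}, there is a diffeomorphism $\beta$ from $S$ onto an open hemisphere of $S$. Consider on $\ell^2$ the metric given in polar coordinates by:
\[\dd r^2+\big(1-\chi(r)\big)r^2\g_0+\chi(r)\beta^*\g_0,\]
where $\chi:\R\to[0,1]$ is smooth, vanishes for $r\le1$ and equals $1$ for $r\ge2$. Glue to it the cylinder $\left]2,+\infty\right[\times S$, with the metric $\dd r^2+\g_0$, by means of the map $(r,x)\mapsto\big(r,\beta(x)\big)$, $r>2$. In the resulting manifold, the exponential map at the origin is the inclusion of $\ell^2$. So the origin is a pole, but the image of its exponential map is not even dense.
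\end{example}

\subsection{Geodesic completeness implies completeness}
\label{sub:complete}

Assume now that $M$ has no conjugate points, and let $\widetilde M$ be its universal Riemannian covering. By (a), $\exp_x:T_x\widetilde M\to\widetilde M$ is a diffeomorphism for every $x\in\widetilde M$. The first formula in \eqref{eq:radial} then shows that $d\big(x,\exp_x(v)\big)=\Vert v\Vert$ for all $v$. Thus any two points of $\widetilde M$ are joined by a unique geodesic, and this geodesic is minimal. This is the second assertion in (b).

We also see that $r_x=d(x,\cdot)$ is smooth away from $x$, and that its gradient is the field $N$ of \eqref{eq:radial}. Moreover, $d$ is smooth off the diagonal, because $(x,v)\mapsto\big(x,\exp_x(v)\big)$ is a bijective local diffeomorphism of $T\widetilde M$ onto $\widetilde M\times\widetilde M$. The remaining part of (b) is the following:

\begin{prop}\label{thm:complete}
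The manifolds $\widetilde M$ and $M$ are complete.
\end{prop}
\begin{proof}
Let $(x_n)$ be a Cauchy sequence in $\widetilde M$, write $r_n=r_{x_n}$ and fix $p\in\widetilde M$. The numbers $r_n(p)$ converge to some $r\ge0$. We may assume that $r>0$, since otherwise $x_n\to p$. Choose $k>0$ and $\ell\in\left]0,r/3\right[$ such that $K\ge-k^2$ on the ball $B(p,2\ell)$. For large $n$ we have $r_n>\ell$ on $B(p,\ell)$. By Lemma~\ref{thm:Green} and \eqref{eq:radial}, applied to the pole $x_n$, the Hessian of $r_n$ has norm at most $C=k\coth(k\ell)$ on $B(p,\ell)$. Hence, for unit vectors $e\in T_p\widetilde M$ and $0<t<\ell$:
\[\big\vert r_n\big(\exp_p(te)\big)-r_n(p)-t\langle\nabla r_n(p),e\rangle\big\vert\le\tfrac12Ct^2.\]
Since $\vert r_n-r_m\vert\le d(x_n,x_m)$ everywhere, it follows that:
\[\Vert\nabla r_n(p)-\nabla r_m(p)\Vert\le\frac{2\,d(x_n,x_m)}t+Ct\]
for large $n$, $m$ and all $t\in\left]0,\ell\right[$. Thus $\nabla r_n(p)$ is a Cauchy sequence in $T_p\widetilde M$, and $x_n=\exp_p\big({-r_n(p)}\nabla r_n(p)\big)$ converges.

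Finally, completeness passes to the base of any Riemannian covering. Indeed, a Cauchy sequence in the base has a subsequence whose consecutive terms are joined by curves of finite total length, and lifting these curves produces a Cauchy sequence in the covering.
\end{proof}

\subsection{A lower curvature bound excludes torsion}

We keep the assumptions and the notation of Subsection~\ref{sub:complete}. Since $\pi_1(M)$ acts freely on $\widetilde M$, statement (c) reduces to a fixed point theorem:

\begin{prop}\label{thm:fixed}
If $K\ge-k^2$ on $\widetilde M$ for some $k>0$, then every isometry of $\widetilde M$ of finite order has a fixed point.
\end{prop}

The proof uses the following form of Rauch's comparison theorem.

\begin{lem}\label{thm:Rauch}
Under the hypothesis of Proposition~\ref{thm:fixed}, for $x\in\widetilde M$, unit vectors $e_1,e_2\in T_x\widetilde M$ and $t\ge0$, we have:
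\[d\big(\exp_x(te_1),\exp_x(te_2)\big)\le\frac{\sinh(kt)}k\,\Vert e_1-e_2\Vert.\]
\end{lem}
\begin{proof}
Letting $\ell\uparrow r$ in Lemma~\ref{thm:Green}, we get $\Vert U(r)\Vert\le k\coth(kr)$ for all $r>0$. If $J$ is a normal Jacobi field with $J(0)=0$, then $J'=UJ$, so $\Vert J(r)\Vert/\sinh(kr)$ is nonincreasing. Hence $\Vert A_0(r)\Vert\le\sinh(kr)/k$. For $t>0$ it follows that $\exp_x$ is Lipschitz with constant $\sinh(kt)/(kt)$ on the closed ball of radius $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:fixed}]
Suppose that $\sigma$ is an isometry of order $n$ with no fixed point. The function $x\mapsto d(x,\sigma x)$ is then smooth and positive on the complete manifold $\widetilde M$. Let $D$ be larger than its infimum and let $\varepsilon>0$. By Ekeland's variational principle \cite{EkelandVP}, there is a point $x$ at which this function has a value $\delta\le D$ and a differential of norm at most $\varepsilon$.

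Let $\gamma:\R\to\widetilde M$ be the unit speed geodesic with $\gamma(0)=x$ and $\gamma(\delta)=\sigma x$. By the first variation formula, the differential in question is:
\[w\longmapsto\big\langle\gamma'(\delta)-(\sigma\circ\gamma)'(0),\,\dd\sigma_x(w)\big\rangle.\]
Thus $\Vert\gamma'(\delta)-(\sigma\circ\gamma)'(0)\Vert\le\varepsilon$, and Lemma~\ref{thm:Rauch} gives:
\[d\big(\sigma\gamma(t),\gamma(t+\delta)\big)\le\varepsilon\sinh(kt)/k,\qquad t\ge0.\]
The numbers $a_j=d\big(\sigma^jx,\gamma(j\delta)\big)$ therefore satisfy $a_0=0$ and $a_{j+1}\le a_j+\varepsilon\sinh(kj\delta)/k$. On the other hand $a_n=d\big(x,\gamma(n\delta)\big)=n\delta$, because $\gamma$ is minimal. We conclude that:
\[1\le\varepsilon\,\frac{\sinh(kn\delta)}{k\delta}\le\varepsilon\,\frac{\sinh(knD)}{kD},\]
which is false for small $\varepsilon$.
\end{proof}

\section{Constructing a smooth function from the distance to the positive cone}
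\label{sec:function}

Let $I$ be a countably infinite set and let $\Hcal=\ell^2(I)$, with real scalars. We write $x=x_+-x_-$ for the coordinatewise decomposition of $x\in\Hcal$ into its positive and negative parts, and we set $Q(x)=\Vert x_-\Vert^2$. This is the squared distance from $x$ to the cone of nonnegative vectors. Its gradient is the $2$-Lipschitz map $x\mapsto-2x_-$. A function on $\Hcal$ will be called \emph{symmetric} if it is invariant under all permutations of the coordinates. We regard the second derivative $\mathrm D^2f(x)$ as a self-adjoint operator. The aim of this section is to prove:

\begin{prop}\label{thm:function}
For every $\varepsilon\in\left]0,1\right]$ there exists a symmetric $C^\infty$ function $f:\Hcal\to\R$ such that, for all $x\in\Hcal$:
\begin{gather}
0\le f(x)-\tfrac12\Vert x_-\Vert^2\le\varepsilon,\label{eq:f0}\\
\Vert\nabla f(x)+x_-\Vert\le\varepsilon,\label{eq:f1}\\
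-\varepsilon\Id\le\mathrm D^2f(x)\le2\cdot\Id.\label{eq:f2}
\end{gather}
\end{prop}

Smoothing each coordinate at a fixed scale does not work, since a unit vector may have all its coordinates below that scale (see \cite{Wells} for a related obstruction). We will smooth at every scale and then take a regularized supremum.

\begin{lem}\label{thm:En}
Given $\eta>0$, there exist symmetric $C^\infty$ functions $E_n:\Hcal\to\R$, $n\ge1$, such that:
\begin{itemize}
\item[(i)] $E_n\le Q+\eta$ and $\mathrm D^2E_n\ge-8\eta\Id$;
\item[(ii)] for each $x$, we have $E_n(x)\ge Q(x)$ for all sufficiently large $n$;
\item[(iii)] for each $x$, we have $\limsup_{n\to\infty,\,y\to x}E_n(y)\le Q(x)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\varphi:\R\to\R$ be a smooth function with $\varphi=0$ on $\left[0,+\infty\right[$, $0\le\varphi''\le2$ on $\R$, and $\varphi''=2$ on $\left]-\infty,-1\right]$. Then $0\le\varphi(t)\le t_-^2$ for all $t$, and $\varphi(t)\ge(t+1)^2$ for $t\le-1$. Set:
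\[\psi(t)=4\big(\sqrt{1+t^2}-1\big)=\frac{4t^2}{\sqrt{1+t^2}+1}.\]
We have $0\le\psi''\le4$, $(\psi')^2\le8\psi$ and:
\begin{equation}\label{eq:phipsi}
0\le t_-^2-\varphi(t)\le\min\{t^2,2\vert t\vert\}\le\psi(t)\le\min\{2t^2,4\vert t\vert\}.
\end{equation}
Define:
\[F_n(x)=\frac1{n^2}\sum_{i\in I}\varphi(nx_i),\qquad G_n(x)=\frac1{n^2}\sum_{i\in I}\psi(nx_i).\]
Both $\varphi$ and $\psi$ vanish at $0$ together with their first derivatives, and each of their derivatives of order $j\ge2$ is bounded. Since $\sum_i\vert h_i\vert^j\le\Vert h\Vert^j$ for $j\ge2$, Taylor's formula in each coordinate shows that $F_n$ and $G_n$ are $C^\infty$ and can be differentiated term by term. They are symmetric and convex, and:
\[F_n\le Q\le F_n+G_n,\qquad\Vert\nabla G_n\Vert^2\le8G_n,\qquad\mathrm D^2G_n\le4\cdot\Id.\]
By \eqref{eq:phipsi} and dominated convergence, $G_n(x)\to0$ for each $x$. The last two inequalities above give $G_n(y)^{1/2}\le G_n(x)^{1/2}+\sqrt2\,\Vert y-x\Vert$, and therefore:
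\begin{equation}\label{eq:Gn}
\lim_{n\to\infty,\;y\to x}G_n(y)=0.
\end{equation}

Choose a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $\left]-\infty,-2\right]$, $\chi=0$ on $\left[0,+\infty\right[$ and $-1\le\chi'\le0$. For $s\ge0$ set:
\[\omega(s)=\int_0^s\chi\big(\eta\log(\tau/\eta)\big)\,\dd\tau.\]
Then $\omega$ is smooth and nondecreasing, $\omega(s)=s$ for small $s$, $\omega(s)\le\min\{s,\eta\}$ and $-\eta\le s\,\omega''(s)\le0$. We define $E_n=F_n+\omega\circ G_n$. Clearly $E_n\le Q+\eta$. By the convexity of $F_n$ and $G_n$:
\[\mathrm D^2E_n\ge\omega''(G_n)\,\nabla G_n\otimes\nabla G_n\ge8\,G_n\,\omega''(G_n)\,\Id\ge-8\eta\Id.\]
This proves (i). For fixed $x$ and large $n$ we have $\omega\big(G_n(x)\big)=G_n(x)$, which gives (ii). Finally, (iii) follows from $E_n\le Q+G_n$ and \eqref{eq:Gn}.
\end{proof}

In the next lemma a function is defined implicitly by a locally finite sum. This is a standard device in the theory of smoothness in Banach spaces (see \cite{HJ}).

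\begin{lem}\label{thm:m}
Given $\eta>0$, there exists a symmetric $C^\infty$ function $m:\Hcal\to\R$ with $Q\le m\le Q+3\eta$ and $\mathrm D^2m\ge-8\eta\Id$.
\end{lem}
\begin{proof}
Let $\zeta:\R\to\R$ be a smooth convex function with $\zeta=0$ on $\left]-\infty,0\right]$, $\zeta'>0$ on $\left]0,+\infty\right[$ and $\zeta(1)=1$. For $(x,t)\in\Hcal\times\R$ set:
\[\Theta(x,t)=\sum_{n=1}^\infty\zeta\Big(2+\frac n\eta\big(E_n(x)-t\big)\Big)\in[0,+\infty].\]
This is a nonincreasing function of $t$. By Lemma~\ref{thm:En}(iii), the sum is locally finite on the open set $W=\{(x,t):t>Q(x)\}$. Hence $\Theta$ is smooth on $W$, and $\partial_t\Theta<0$ at the points of $W$ where $\Theta>0$.

Fix $x$, and use (ii) to choose $n$ with $E_n(x)\ge Q(x)$. For $t<Q(x)+\eta/n$ the $n$-th term of the sum exceeds $1$. For $t\ge Q(x)+3\eta$ all the terms vanish, by (i). So there is a unique number $m(x)$ with $\Theta\big(x,m(x)\big)=1$, and $Q(x)<m(x)<Q(x)+3\eta$. The function $m$ is symmetric, and it is smooth by the implicit function theorem.

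By (i), each $E_n+4\eta\Vert\cdot\Vert^2$ is convex. Since $\zeta$ is convex and nondecreasing, the map $(x,t)\mapsto\Theta\big(x,t-4\eta\Vert x\Vert^2\big)$ is convex. The set where it is at most $1$ is the epigraph of $m+4\eta\Vert\cdot\Vert^2$. The latter function is therefore convex, i.e., $\mathrm D^2m\ge-8\eta\Id$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:function}]
Take $\eta=\varepsilon^2/25$ in Lemma~\ref{thm:m}, so that $8\eta<1$. To bound the second derivative from above, we pass to the Moreau envelope \cite{Moreau}:
\[f(x)=\min_{y\in\Hcal}\big(m(y)+\Vert x-y\Vert^2\big).\]
The function being minimized has second derivative at least $\Id$. It thus has a unique minimum point $y(x)$, characterized by $\nabla m(y)+2(y-x)=0$. By the implicit function theorem, $y$ is smooth, with differential $2(2\cdot\Id+B)^{-1}$, where $B=\mathrm D^2m\big(y(x)\big)\ge-8\eta\Id$. Hence $f$ is smooth and symmetric, $\nabla f(x)=2\big(x-y(x)\big)$ and:
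\[\mathrm D^2f(x)=2\cdot\Id-4(2\cdot\Id+B)^{-1}.\]
This operator lies between $-16\eta\Id$ and $2\cdot\Id$, which gives \eqref{eq:f2}.

Minimizing in each coordinate, one finds $\min_y\big(Q(y)+\Vert x-y\Vert^2\big)=\frac12Q(x)$. Therefore $\frac12Q\le f\le\frac12Q+3\eta$, which gives \eqref{eq:f0}. Finally, for $x,h\in\Hcal$:
\begin{align*}
f(x)+\langle\nabla f(x),h\rangle-8\eta\Vert h\Vert^2&\le f(x+h)\le\tfrac12Q(x+h)+3\eta\\
&\le f(x)-\langle x_-,h\rangle+\tfrac12\Vert h\Vert^2+3\eta.
\end{align*}
Thus $\langle\nabla f(x)+x_-,h\rangle\le3\eta+2\Vert h\Vert^2$. Taking the supremum over $\Vert h\Vert=\sqrt\eta$ we get $\Vert\nabla f(x)+x_-\Vert\le5\sqrt\eta=\varepsilon$.
\end{proof}

\section{Constructing a conformal metric without conjugate points}
\label{sec:metric}

Let $(S,\g_0)$ be the unit sphere of $\Hcal$ and let $\Delta=\{x\in S:x_-=0\}$ be its positive part. The set $\Delta$ is convex and has diameter $\pi/2$, so its geodesics are too short to contain conjugate points. However, it has empty interior in $S$. We will thicken it and surround it by a region of very negative curvature. The idea of compensating a small region of positive curvature in this way goes back to Gulliver \cite{Gulliver}. The negative curvature will come from a conformal factor that is essentially quadratic in the distance from $\Delta$; a factor of this type is used in \cite[Section~6]{BEPT} to prescribe the curvature along a single geodesic.

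Let $\lambda$ be a large number, and let $f$ be given by Proposition~\ref{thm:function} with $\varepsilon=\lambda^{-2}$. We set:
\[\rho=1-\lambda f,\qquad X=\{x\in S:\rho(x)>0\},\qquad\g=\rho^{-2}\g_0.\]
Since $f$ is symmetric, every permutation of $I$ acts isometrically on $(X,\g)$.

\begin{prop}\label{thm:X}
If $\lambda$ is sufficiently large, then $(X,\g)$ is contractible and complete, its sectional curvature is bounded, and it has no conjugate points.
\end{prop}

In the rest of this section, $\lambda$ is assumed to exceed a suitable absolute constant, and the constants implied by the symbol $O$ are absolute. Norms and inner products are those of $\Hcal$. We define the \emph{core} of $X$ to be:
\[C=\{x\in S:f(x)\le\lambda^{-3/2}\}.\]
By \eqref{eq:f0}, we have $\Delta\subset C\subset X$ and $\rho\le1$. For $x\in X$ we write:
\[s=\Vert x_-\Vert,\qquad\nu=\langle\nabla f(x),x\rangle,\qquad Z=\nabla f(x)-\nu x.\]
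Thus $Z$ is the $\g_0$-gradient of $f\vert_S$. The $\g_0$-Hessian of $f\vert_S$, evaluated at a unit tangent vector $e$, is $\h(e)=\langle\mathrm D^2f(x)e,e\rangle-\nu$.

\begin{lem}\label{thm:estimates}
The following estimates hold:
\begin{itemize}
\item[(i)] on $X$: \ $s^2\le2/\lambda$, \ $\Vert Z\Vert\le2\lambda^{-1/2}$ \ and \ $-s^2-2\lambda^{-2}\le\h(e)\le3$;
\item[(ii)] on $C$: \ $s^2\le2\lambda^{-3/2}$, \ $\vert\nu\vert\le3\lambda^{-3/2}$ \ and \ $\rho\ge1-\lambda^{-1/2}$;
\item[(iii)] on $X\setminus C$: \ $\Vert Z\Vert\ge\lambda^{-3/4}$ \ and \ $\langle Z,x_-\rangle<0$.
\end{itemize}
\end{lem}
\begin{proof}
Since $\langle x_-,x\rangle=-s^2$, the orthogonal projection of $x_-$ onto $T_xS$ is $\xi=x_-+s^2x$, and $\Vert\xi\Vert=s\sqrt{1-s^2}$. From \eqref{eq:f1} we get:
\[\vert\nu-s^2\vert\le\lambda^{-2},\qquad\Vert Z+\xi\Vert\le\lambda^{-2}.\]
Together with $s^2\le2f$ and \eqref{eq:f2}, this yields (i) and (ii).

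On $X\setminus C$, \eqref{eq:f0} gives $2\lambda^{-3/2}-2\lambda^{-2}\le s^2\le2/\lambda$, so that $\Vert\xi\Vert\ge\frac54\lambda^{-3/4}$. Hence $\Vert Z\Vert\ge\lambda^{-3/4}$, and $\langle Z,x_-\rangle=\langle Z,\xi\rangle\le-\Vert\xi\Vert^2+\lambda^{-2}\Vert\xi\Vert<0$.
\end{proof}

\begin{lem}\label{thm:contractible}
The manifold $(X,\g)$ is contractible and complete.
\end{lem}
\begin{proof}
For $x\in X$ we have $s<1$, so $x_+\ne0$. For $\theta\in[0,1]$ we may thus define:
\[x_\theta=x_+-(1-\theta)x_-,\qquad z_\theta=x_\theta/\Vert x_\theta\Vert.\]
Then $z_0=x$ and $z_1\in\Delta$. If $z_\theta\in X\setminus C$, then $\theta<1$ and $(z_\theta)_-$ is a positive multiple of $x_-$. In this case Lemma~\ref{thm:estimates}(iii) gives:
\[\frac{\dd}{\dd\theta}f(z_\theta)=\frac{\langle Z(z_\theta),x_-\rangle}{\Vert x_\theta\Vert}<0.\]
It follows that $f(z_\theta)\le\max\{f(x),\lambda^{-3/2}\}$ for all $\theta$, so $z_\theta$ stays in $X$. We have obtained a deformation retraction of $X$ onto $\Delta$. The set $\Delta$ contracts to any of its points along normalized line segments, and hence $X$ is contractible.

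Since $\rho\le1$, the $\g$-distance dominates the distance of $\Hcal$. Moreover, for $v\in TX$:
\[\vert\dd(\log\rho)(v)\vert\le\lambda\Vert Z\Vert\,\Vert v\Vert/\rho\le2\lambda^{1/2}\,\g(v,v)^{1/2},\]
so $\log\rho$ is Lipschitz for the $\g$-distance. A Cauchy sequence of $(X,\g)$ therefore converges in $S$ to a point where $\rho>0$, that is, to a point of $X$.
\end{proof}

\begin{lem}\label{thm:curvature}
The sectional curvature of $\g$ satisfies $-10\lambda\le K\le2$ on $X$, and $K\le-100$ on $X\setminus C$.
\end{lem}
\begin{proof}
Let $e_1,e_2\in T_xS$ be orthonormal. The formula for the curvature of a conformal metric reads:
\begin{align*}
K(e_1,e_2)&=\rho^2+\rho\big(\mathrm{Hess}_{\g_0}\rho(e_1,e_1)+\mathrm{Hess}_{\g_0}\rho(e_2,e_2)\big)-\Vert\mathrm{grad}_{\g_0}\rho\Vert^2\\
&=\rho^2-\lambda\rho\big(\h(e_1)+\h(e_2)\big)-\lambda^2\Vert Z\Vert^2.
\end{align*}
By Lemma~\ref{thm:estimates}(i):
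\[-10\lambda\le K\le1+2\lambda s^2+4\lambda^{-1}-\lambda^2\Vert Z\Vert^2.\]
The right hand side is at most $1+4\lambda^{-1/2}+4\lambda^{-1}$ on $C$, and at most $6-\lambda^{1/2}$ on $X\setminus C$.
\end{proof}

It remains to see that a geodesic visits the core only once, and only for a short time.

\begin{lem}\label{thm:short}
If $\gamma:\R\to X$ is a unit speed geodesic of $\g$, then $\gamma^{-1}(C)$ is empty or is an interval of length at most $2$.
\end{lem}
\begin{proof}
Write $\g=e^{2u}\g_0$, where $u=-\log\rho$ has $\g_0$-gradient $\lambda Z/\rho$. In terms of the covariant derivative $\mathrm D^0$ of $\g_0$, the geodesic equation is:
\begin{equation}\label{eq:geodesic}
\frac{\mathrm D^0\gamma'}{\dd t}=-2\,\dd u(\gamma')\,\gamma'+\Vert\gamma'\Vert^2\,\frac\lambda\rho\,Z,\qquad\Vert\gamma'\Vert=\rho.
\end{equation}
Suppose that $\gamma(t)\notin C$ and $(f\circ\gamma)'(t)=0$. At this instant, \eqref{eq:geodesic} and Lemma~\ref{thm:estimates} give:
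\[\rho^{-2}(f\circ\gamma)''=\h(\gamma'/\rho)+\frac\lambda\rho\,\Vert Z\Vert^2\ge-4\lambda^{-1}+\lambda^{-1/2}>0.\]
So $f\circ\gamma$ has no local maximum with value greater than $\lambda^{-3/2}$. It follows that $\gamma^{-1}(C)$ is connected.

Assume now that $\gamma([0,L])\subset C$. Reparameterize this arc as $x(\tau)$, $\tau\in[0,T]$, with $\dd t/\dd\tau=\rho^{-2}$, so that $\Vert\dot x\Vert=\rho^{-1}$. Equation \eqref{eq:geodesic} becomes $\frac{\mathrm D^0\dot x}{\dd\tau}=\lambda\rho^{-3}Z$. As an equation in $\Hcal$, this is:
\[\ddot x=-\big(\rho^{-2}+\lambda\rho^{-3}\nu\big)\,x+\lambda\rho^{-3}\,\nabla f(x).\]
By \eqref{eq:f1} and Lemma~\ref{thm:estimates}(ii), we obtain:
\begin{equation}\label{eq:Newton}
\ddot x+x=-\lambda\rho^{-3}\,x_-+O(\lambda^{-1/2}).
\end{equation}
The first term on the right need not be small, but all its coordinates are nonpositive. We therefore pair the equation with the nonnegative vector $b=x(0)_+$, which has norm at most $1$. The function $y=\langle x,b\rangle$ satisfies $\ddot y+y\le O(\lambda^{-1/2})$. Since $b=x(0)+x(0)_-$ and $\dot x(0)\perp x(0)$, we also have:
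\[y(0)=1+O(\lambda^{-3/2}),\qquad\dot y(0)=\langle\dot x(0),x(0)_-\rangle=O(\lambda^{-3/4}).\]
Hence, for $0\le\tau\le\min\{T,\pi\}$:
\begin{align*}
y(\tau)&=y(0)\cos\tau+\dot y(0)\sin\tau+\int_0^\tau\sin(\tau-\theta)\,(\ddot y+y)(\theta)\,\dd\theta\\
&\le\cos\tau+O(\lambda^{-1/2}).
\end{align*}
On the other hand, $y\ge-\langle x_-,b\rangle\ge-\sqrt2\,\lambda^{-3/4}$ on $[0,T]$. As $\cos\frac74<0$, these inequalities force $T<\frac74$. Consequently $L\le\frac74(1-\lambda^{-1/2})^{-2}\le2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:X}]
By Lemmas~\ref{thm:contractible} and \ref{thm:curvature}, only the absence of conjugate points has to be checked. Let $\gamma:\R\to X$ be a unit speed geodesic. By Lemma~\ref{thm:short}, after a translation of the parameter we may assume that $\gamma^{-1}(C)\subset[-1,1]$. Note that $\sqrt2<\pi/2$ and that $k=\sqrt2\tan\sqrt2$ is less than $10$. By Lemma~\ref{thm:curvature}, $R_t\le\kappa(t)\Id$, where $\kappa=2$ on $[-1,1]$ and $\kappa=-k^2$ elsewhere. The function:
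\[w(t)=\begin{cases}\cos(\sqrt2\,t),&\vert t\vert\le1,\\ \cos(\sqrt2)\,e^{-k(\vert t\vert-1)},&\vert t\vert\ge1,\end{cases}\]
is a positive $C^1$ solution of $w''+\kappa w=0$. Now apply Lemma~\ref{thm:Sturm}.
\end{proof}

\section{Constructing a manifold with prescribed fundamental group}
\label{sec:groups}

We fix once and for all a manifold $(X,\g)$ as in Proposition~\ref{thm:X}. Its quotients are obtained from the regular representation, in the same manner as the known quotients of the Hilbert sphere (see \cite{BM} and the references there).

\begin{prop}\label{thm:action}
Every countable group $\Gamma$ acts isometrically on $(X,\g)$, with bounded orbits, in such a way that for all $x,y\in X$ the set $\{\sigma\in\Gamma:d(\sigma x,y)<1\}$ is finite. If $\Gamma$ is torsion free, then the action is free.
\end{prop}
\begin{proof}
Identify $I$ with $\Gamma\times\N$, and let $\Gamma$ permute $I$ by left translations in the first factor. If $x,y\in\Hcal$ have finite support, then $\langle\sigma x,y\rangle=0$ for all but finitely many $\sigma$. By density, for arbitrary $x,y\in S$ we have $\langle\sigma x,y\rangle\le\frac12$ for all but finitely many $\sigma$. For such $\sigma$, and $x,y\in X$, it follows that $d(\sigma x,y)\ge\Vert\sigma x-y\Vert\ge1$.

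The invariant set $\Delta$ is convex in $S$, and $\rho\ge\frac12$ on it. So $\Delta$ has diameter at most $\pi$ in $(X,\g)$, and hence all orbits are bounded.

If $\sigma$ has infinite order, then all the orbits of $\sigma$ in $I$ are infinite. A vector of $\ell^2(I)$ that is constant on each of them must vanish, so $\sigma$ has no fixed point in $S$.
\end{proof}

\begin{cor}\label{thm:quotient}
Every countable torsion free group $\Gamma$ is the fundamental group of an aspherical, separable, infinite dimensional Riemannian Hilbert manifold that is complete and locally conformally flat, has bounded sectional curvature and has no conjugate points.
\end{cor}
\begin{proof}
By Proposition~\ref{thm:action}, the orbits of $\Gamma$ in $X$ are closed, and $\inf_{\sigma\ne1}d(\sigma x,x)>0$ for every $x$. Thus $X/\Gamma$ is a metrizable manifold and $X\to X/\Gamma$ is a Riemannian covering. The assertions now follow from Proposition~\ref{thm:X}; completeness descends as in the proof of Proposition~\ref{thm:complete}.
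\end{proof}

\begin{proof}[Proof of the converse statement in the Theorem]
Let $M$ be an aspherical, separable, infinite dimensional Hilbert manifold such that $\Gamma=\pi_1(M)$ is torsion free. Separable Hilbert manifolds have the homotopy type of countable CW complexes (see \cite{Palais}). Hence $\Gamma$ is countable, and $M$ is homotopy equivalent to the manifold $X/\Gamma$ of Corollary~\ref{thm:quotient}. By the work of Burghelea and Kuiper, Moulis, and Eells and Elworthy \cite{BK,Moulis,EE}, homotopy equivalent separable infinite dimensional Hilbert manifolds are diffeomorphic. The required metric is the pull-back of the metric of $X/\Gamma$ by a diffeomorphism $M\to X/\Gamma$.
\end{proof}

\begin{cor}
Let $N$ be a finite dimensional manifold. Then $N\times\ell^2$ admits a complete metric without conjugate points if and only if $N$ is aspherical.
\end{cor}
\begin{proof}
Necessity follows from statement (a). For sufficiency, recall that the fundamental group of a finite dimensional aspherical manifold is torsion free.
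\end{proof}

\section{A comparison with nonpositive curvature}

The universal covering of a complete Hilbert manifold of nonpositive curvature is a Hadamard space, i.e., a complete $\mathrm{CAT}(0)$ space (see \cite[Chapter~XI]{Lang}), and its tangent cones are Hilbert spaces. A group of isometries of such a space that has a bounded orbit has a fixed point. Proposition~\ref{thm:action} shows that this fails for $X$. The two classes of metrics also differ in the manifolds that support them.

\begin{cor}
There exists a separable Hilbert manifold, homotopy equivalent to a finite two dimensional complex, that admits a complete metric of bounded curvature without conjugate points but no complete metric of nonpositive curvature.
\end{cor}
\begin{proof}
We use the following case of \cite[Theorem~2]{IN}. Let a finitely generated group act properly discontinuously and cofinitely on a connected, locally finite, finite dimensional simplicial complex. Suppose that the link of each vertex is connected, and that the first nonzero eigenvalue of its Laplacian is greater than $\frac12$. Then every isometric action of the group on a Hadamard space whose tangent cones are Hilbert spaces has a fixed point.

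Let $p$ be a prime and let $\Gamma$ be a torsion free cocompact lattice in $\mathrm{PGL}_3(\mathbb Q_p)$. Such lattices exist by \cite{BH} and Selberg's lemma. The group $\Gamma$ acts freely and cofinitely on the Bruhat--Tits building, which is a contractible two dimensional complex. Each link is the incidence graph of a projective plane of order $p$, whose first nonzero eigenvalue is $1-\sqrt p/(p+1)>\frac12$. So the theorem quoted above applies to $\Gamma$.

Consider the manifold $X/\Gamma$ of Corollary~\ref{thm:quotient}. If it had a complete metric of nonpositive curvature, then $\Gamma$ would fix a point of its universal covering. This is impossible for a nontrivial group of deck transformations.
\end{proof}

\begin{rem}
In nonpositive curvature, torsion is excluded with no lower bound on the curvature. We do not know whether the lower bound can be dropped from statement (c). By (a), it is enough to decide whether a cyclic group of odd prime order can act freely and isometrically on a complete simply connected Hilbert manifold without conjugate points.
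\end{rem}

\end{document}
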